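\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aB}{\mathcal{B}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\thick}[1]{\mathcal{T}_{#1}(S)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}_{\infty}}
\let\sma\wedge
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}

\begin{document}

\title[A Short Proof of Derived Koszul Duality]
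{A Short Proof of Derived Koszul Duality in the Algebraic $K$-Theory of Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 19D10; Secondary 18F25, 55P43}

\begin{abstract}
For a simply connected finite complex $X$, Blumberg and Mandell
identified the geometric Swan theory $G(X)$ with $K(DX)$ as an
$E_{\infty}$ ring spectrum, and the $G(X)$-module $A(X)$ with the
$K$-theory of the $DX$-modules finitely built from $S$.  We give a
short proof.  The tower of powers of the augmentation ideal of
$\splus\Omega X$ has zero limit, and its Koszul dual has zero colimit.
These two facts replace the cobar construction and the convergence of
the Eilenberg--Moore spectral sequence.  We also recover the
description of the homotopy involutions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A connected based space $X$ has a ring spectrum of chains on its
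loops, $R=\splus\Omega X$, and an $E_{\infty}$ ring spectrum of
cochains, $DX=S^{X_{+}}$.  The algebraic $K$-theory of $R$ is
Waldhausen's $A(X)$ \cite{Wald}.  Both rings are augmented over the
sphere spectrum $S$, and $DX$ is the derived Koszul dual of $R$, that
is, the endomorphism ring of the $R$-module $S$.  Blumberg and
Mandell~\cite{BM} used this duality to relate the $K$-theories of the
two rings.  The purpose of this paper is to give a simpler proof of
their theorems.

Let $\aD_{R}$ and $\aD_{DX}$ be the stable $\infty$-categories of
modules, and write $\Ext$ for their mapping spectra.  Each has two
distinguished thick subcategories.  The ring generates the compact
modules, $\aD^{c}_{R}$ or $\aD^{c}_{DX}$, and the augmentation module
$S$ generates a subcategory $\thick{R}$ or $\thick{DX}$.  Thus
$A(X)=K(\aD^{c}_{R})$ and $K(DX)=K(\aD^{c}_{DX})$, and the
\emph{geometric Swan theory} of \cite{BM} is $G(X)=K(\thick{R})$.
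From now on $X$ is a simply connected finite CW complex.  The
following three statements are Theorems~1.1--1.3 of \cite{BM}.

\begin{thm}\label{maina}
The functor $\Ext_{DX}(-,S)$ induces an equivalence
$K(\thick{DX})\to A(X)$.
\end{thm}

\begin{thm}\label{maing}
The functor $\Ext_{R}(-,S)$ induces an equivalence $G(X)\to K(DX)$.
\end{thm}

The smash product over $S$, with the diagonal action of $\Omega X$,
makes $G(X)$ an $E_{\infty}$ ring spectrum and $A(X)$ a module over
it.  The smash product over $DX$ does the same for $K(DX)$ and
$K(\thick{DX})$.

\begin{thm}\label{mainc}
The map of Theorem~\ref{maing} is an equivalence of $E_{\infty}$ ring
spectra, and the map of Theorem~\ref{maina} is an equivalence of
$G(X)$-modules.
\end{thm}

All three follow formally from one property of the functor
$\Phi=\Ext_{R}(-,S)$.

\begin{thm}\label{mainff}
For every compact $R$-module $M$ and every $R$-module $N$, the map
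\[
\Phi\colon \Ext_{R}(N,M)\longrightarrow \Ext_{DX}(\Phi M,\Phi N)
\]
is an equivalence.
\end{thm}

The case $M=N=R$ is the double centralizer condition
$R\simeq\Ext_{DX}(S,S)$.  In \cite{BM} it is proved by building models
from the Kan loop group, resolving $S$ by a bar construction,
comparing the result with the cobar construction on $X$, and applying
the convergence theorems of Dwyer~\cite{Dwyer} and
Bousfield~\cite{Bou87}.  The proof given here computes neither side.
The theorem is a tautology for $M=S$.  Since $X$ is finite, it follows
that the fiber of the map does not change along the tower
\[
\dotsb\longrightarrow I\sma_{R}I\longrightarrow I\longrightarrow R
\]
of powers of the augmentation ideal.  This tower has zero limit
because $X$ is simply connected.  Its image under $\Phi$ has zero
colimit because all the maps become zero on homotopy groups.  So the
fiber vanishes.

For the products, \cite{BM} constructs two auxiliary symmetric spectra
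and analyzes them with Quillen's Theorem~A and a theorem of Dwyer and
Kan.  We use only that $K$-theory is lax symmetric monoidal and is
unchanged, as such, by passing to opposite categories.  The second
fact follows in a few lines from the universal property of $K$-theory
due to Blumberg, Gepner, and Tabuada~\cite{BGT14}.  This part of the
simplification is owed to general foundations developed after
\cite{BM}.  The proof of Theorem~\ref{mainff} is independent of it.

The ingredients of that proof have a long history.  The derived double
centralizer condition was studied by Dwyer, Greenlees, and
Iyengar~\cite{DGI}.  The tower is the Adams tower underlying the
completions of Bousfield~\cite{Bou79} and Carlsson~\cite{Carlsson},
and its dual is a sequence of ghost maps in the sense of
\cite{Christensen}.  Double centralizers are related to completions in
\cite{DGI,Efimov,PSY}.  The closest precedent for our last step is
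\cite[\S5.1]{Efimov}, where Efimov computes differential graded double
centralizers as homotopy limits.  For analogous dualities over a
field, see \cite[\S10]{Keller} and \cite{Fushimi}.

There is another way to avoid the Eilenberg--Moore spectral sequence.
The Morita theory of Dwyer--Greenlees~\cite{DG} and
Baker--Lazarev~\cite[1.2, 1.3]{BL} identifies the double centralizer
of a compact module with a Bousfield localization of the ring, and one
can then check separately that $R$ is local.  The argument here needs
neither the Morita equivalence nor the localization.  Among later
related papers, Campbell~\cite{Campbell} works with
$\infty$-categories but assumes the double centralizer condition and
refers to \cite{BM} for this example.  Hess and Shipley~\cite{HS}
describe $A(X)$ by comodules.  Chen, Eshmatov, and Huang~\cite{CEH}
follow the $K$-theoretic argument of \cite{BM} for differential graded
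algebras.

Section~\ref{secalg} contains the general facts about $K$-theory and
contravariant functors.  In Section~\ref{sectower} we construct $\Phi$
and prove Theorem~\ref{mainff}, and in Section~\ref{seccontra} we
deduce Theorems~\ref{maina}, \ref{maing}, and~\ref{mainc}.
Section~\ref{secinv} recovers the covariant equivalences and the
involutions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic structures on the $K$-theory\\ of opposite categories}
\label{secalg}

We use the language of \cite{HA}, so all limits, colimits, and smash
products are derived.  Let $\Catperf$ be the $\infty$-category of
small idempotent complete stable $\infty$-categories and exact
functors.  Its tensor product corepresents functors that are exact in
each variable.  A commutative algebra in $\Catperf$ is therefore an
object with a biexact symmetric monoidal product, and a module over it
is an object with a biexact action.

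A \emph{semiorthogonal decomposition} of $\aC$ in $\Catperf$ is a pair
$(\aA,\aB)$ of thick subcategories such that all maps from objects of
$\aA$ to objects of $\aB$ are null, and every object $C$ lies in a
cofiber sequence $A\to C\to B$ with $A\in\aA$ and $B\in\aB$.  This is
the same as a split-exact sequence $\aA\to\aC\to\aB$.  A functor
$E\colon\Catperf\to\Sp$ is \emph{additive} if it preserves filtered
colimits and $E(\aA)\vee E(\aB)\to E(\aC)$ is an equivalence for every
such decomposition.

\begin{thm}[{\cite[1.5--1.7]{BGT14}}]\label{thmbgt}
Connective algebraic $K$-theory has a unique lax symmetric monoidal
structure, and it is initial among lax symmetric monoidal additive
functors $\Catperf\to\Sp$.
\end{thm}

The spectra of \cite{BM} are defined using Waldhausen categories of
cofibrant modules.  Inverting the weak equivalences gives the four
stable $\infty$-categories of the introduction and does not change
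$K$-theory \cite[\S7]{BGT13}.  For the agreement of point-set and
$\infty$-categorical products, see \cite[1.15]{BGT14}.  Our maps of
rings and modules are maps in the $\infty$-categorical sense, just as
those of \cite{BM} are zigzags.

\begin{cor}\label{corop}
There is an equivalence $K(\aC)\simeq K(\aC^{\op})$ of lax symmetric
monoidal functors of $\aC$.
\end{cor}

\begin{proof}
Passing to opposites preserves products of $\infty$-categories and
functors exact in each variable, so it is a symmetric monoidal
automorphism of $\Catperf$.  It takes a semiorthogonal decomposition
$(\aA,\aB)$ to the semiorthogonal decomposition
$(\aB^{\op},\aA^{\op})$.  Precomposition with it is therefore an
automorphism of the $\infty$-category of lax symmetric monoidal
additive functors, and so preserves the initial object.
\end{proof}

On underlying spectra this is the classical equivalence.  Indeed, a
natural transformation from $K$ to an additive functor is determined
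up to homotopy by its value on $[S]\in K_{0}(S)$ \cite[\S10]{BGT13},
and both equivalences send $[S]$ to $[S]$.  Through this equivalence,
contravariant exact functors induce maps on $K$-theory.

Write $\gen{Z}$ for the thick subcategory generated by an object $Z$.

\begin{prop}\label{propformal}
Let $\aC$ and $\aC'$ be presentable stable $\infty$-categories with
biexact symmetric monoidal products and units $\one$ and $\one'$.  Let
$F\colon\aC^{\op}\to\aC'$ be an exact lax symmetric monoidal functor
whose unit map $\one'\to F\one$ is an equivalence.  Suppose that $F$
is fully faithful on $\gen{\one}$ and on $\gen{Z}$, for some
$Z\in\aC$.  Then $F$ restricts to equivalences
\[
\gen{\one}^{\op}\simeq\gen{\one'}
\qquad\text{and}\qquad
\gen{Z}^{\op}\simeq\gen{FZ}.
\]
These induce an equivalence $K\gen{\one}\to K\gen{\one'}$ of
$E_{\infty}$ ring spectra and an equivalence $K\gen{Z}\to K\gen{FZ}$
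of $K\gen{\one}$-modules.
\end{prop}

\begin{proof}
By exactness, $F$ takes $\gen{Z}$ into $\gen{FZ}$.  The essential
image contains $FZ$, and it is thick because $F$ is exact and fully
faithful on the idempotent complete category $\gen{Z}$.  So the image
is all of $\gen{FZ}$.  The same argument applies to $\one$.

The objects $A$ for which $A\sma(-)$ preserves a given thick
subcategory form a thick subcategory containing the unit.  Hence
$\gen{\one}$ is a commutative algebra in $\Catperf$ and $\gen{Z}$ is a
module over it, and likewise for $\gen{\one'}$ and $\gen{FZ}$.  By
restriction, $F$ is a lax map of algebra--module pairs
\[
(\gen{\one}^{\op},\gen{Z}^{\op})\longrightarrow(\gen{\one'},\gen{FZ}).
\]
The objects $A$ for which $FA\sma FM\to F(A\sma M)$ is an equivalence
for all $M$ also form a thick subcategory, which contains $\one$ by
the hypothesis on the unit map.  So all structure maps of this lax map
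are equivalences, and it is an equivalence of algebra--module pairs in
$\Catperf$.  Now apply $K$ and Corollary~\ref{corop}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Adams tower\\ and the double centralizer condition}
\label{sectower}

We first describe $\Phi$ in a way that displays its multiplicative
structure.

\begin{notn}
Let $x$ be the base point of $X$.  We make the standard identification
of $\aD_{R}$ with the $\infty$-category $\Fun(X,\Sp)$ of local systems
$y\mapsto M_{y}$ (see, for example, \cite{LM}).  The underlying
spectrum of $M$ is $M_{x}$.  Modules with trivial action are the
constant systems, and the smash product with diagonal action is the
pointwise one, with unit $S$.  Write $D$ for the pointwise
Spanier--Whitehead dual, $(DM)_{y}=\Ext_{S}(M_{y},S)$.
\end{notn}

\begin{cons}\label{consphi}
The $E_{\infty}$ ring $DX$ is the limit of the constant diagram $S$ on
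$X$.  The limit cone consists of the evaluation maps
$e_{y}\colon DX\to S$, which are $E_{\infty}$ ring maps natural in
$y$.  Let $e^{*}$ be restriction of scalars along them, and define
$\Phi$ to be the composite
\[
\Fun(X,\Sp)^{\op}\xrightarrow{\ D\ }\Fun(X,\Sp)
\xrightarrow{\ e^{*}\ }\Fun(X,\aD_{DX})
\xrightarrow{\ \lim\ }\aD_{DX}.
\]
\end{cons}

All three functors are exact and lax symmetric monoidal.  For $D$ this
is the usual structure on the dual in a closed symmetric monoidal
$\infty$-category (see \cite{HHLN}).  The other two are right adjoint
to symmetric monoidal functors, namely extension of scalars and the
constant diagram functor \cite[7.3.2.7]{HA}.

The object $e^{*}S$ is the sphere with its commuting actions of $R$
and $DX$, and we denote it again by $S$.  It is the bimodule that
\cite{BM} models by $S^{P_{+}}$, for $P\to X$ the universal
$\Omega X$-bundle.  Restriction of scalars commutes with cotensors by
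spectra, so
\[
\Phi M=\lim_{y\in X}\Ext_{S}(M_{y},e_{y}^{*}S)=\Ext_{R}(M,S),
\]
with $DX$ acting through $S$.  In particular,
\begin{equation}\label{eqvalues}
\Phi R\simeq e_{x}^{*}S=S
\qquad\text{and}\qquad
\Phi S\simeq DX.
\end{equation}
The second equivalence is the unit map
$DX\to\lim_{y}e_{y}^{*}S$ of the lax structure, which is an
equivalence by the definition of the $e_{y}$.  It sends $1$ to
$\id_{S}\in\pi_{0}\Ext_{R}(S,S)$.

\begin{proof}[Proof of Theorem~\ref{mainff}]
Fix $N$, and for any $R$-module $M$ put
\[
C(M)=\fib\bigl(\Ext_{R}(N,M)\longrightarrow\Ext_{DX}(\Phi M,\Phi N)\bigr).
\]
This is an exact functor of $M$, so the modules on which it vanishes
form a thick subcategory.  We must show that $C(R)=0$.

First take $M=S$.  The $DX$-module $\Phi S$ is free on $\id_{S}$, so
evaluation at $\id_{S}$ identifies $\Ext_{DX}(\Phi S,\Phi N)$ with
$\Phi N=\Ext_{R}(N,S)$.  On homotopy groups the map defining $C(S)$
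becomes $f\mapsto\id_{S}\circ f$.  Thus $C(S)=0$, and $C$ vanishes on
$\thick{R}$.

Extension and restriction of scalars along $R\to S$ give a map
$\eta\colon M\to S\sma_{R}M$, which is the universal map from $M$ to a
module with trivial action.  Define a tower by $M_{0}=R$ and the fiber
sequences
\[
M_{k+1}\longrightarrow M_{k}\xrightarrow{\ \eta\ }S\sma_{R}M_{k}.
\]
It has the following three properties.

\smallskip
(a) \emph{Each map $C(M_{k+1})\to C(M_{k})$ is an equivalence.}
The $R$-module $S$ is built from one free cell for each cell of $X$.
Since $X$ is finite, $\thick{R}\subset\aD^{c}_{R}$.  The exact
endofunctor $S\sma_{R}(-)$ of $\aD_{R}$ takes $R$ to $S$, so it takes
$\aD^{c}_{R}$ into $\thick{R}$.  By induction, each $M_{k}$ is compact
and each $S\sma_{R}M_{k}$ lies in $\thick{R}$, where $C$ vanishes.

\smallskip
(b) \emph{$\lim_{k}M_{k}=0$.}
We have $M_{k+1}=I\sma_{R}M_{k}$, where the bimodule $I=\fib(R\to S)$
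has underlying spectrum $\Sigma^{\infty}\Omega X$.  Since $X$ is
simply connected, $\pi_{i}I=0$ for $i<1$.  Connectivities add in a
smash product over the connective ring $R$, so $\pi_{i}M_{k}=0$ for
$i<k$.  The Milnor sequence gives the claim.

\smallskip
(c) \emph{$\colim_{k}\Phi M_{k}=0$.}
An element of $\pi_{n}\Phi M_{k}$ is a map $M_{k}\to\Sigma^{-n}S$.
Its target has trivial action, so it factors through $\eta$ and
restricts to zero on $M_{k+1}$.  Thus every map
$\Phi M_{k}\to\Phi M_{k+1}$ is zero on homotopy groups, and homotopy
groups commute with sequential colimits.

\smallskip
Using (a), and then (b) and (c), we conclude that
\begin{align*}
C(R)&\simeq\lim_{k}C(M_{k})\\
&\simeq\fib\Bigl(\Ext_{R}\bigl(N,\lim_{k}M_{k}\bigr)\longrightarrow
\Ext_{DX}\bigl(\colim_{k}\Phi M_{k},\Phi N\bigr)\Bigr)=0.\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contravariant equivalences\\ and their multiplicative structure}
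\label{seccontra}

The bimodule $S$ also defines a contravariant functor
$\Psi=\Ext_{DX}(-,S)$ from $\aD_{DX}$ to $\aD_{R}$.  It is adjoint to
$\Phi$:
\[
\Ext_{DX}(L,\Phi N)\simeq\Ext_{R}(N,\Psi L).
\]
For $L=\Phi M$, this identifies the map of Theorem~\ref{mainff} with
the map induced by the unit $M\to\Psi\Phi M$.  Since $N$ is arbitrary,
the unit is an equivalence for every compact $M$.

\begin{proof}[Proof of Theorems~\ref{maina}, \ref{maing}, and~\ref{mainc}]
By Theorem~\ref{mainff}, $\Phi$ is fully faithful on
$\aD^{c}_{R}=\gen{R}$, and hence on its subcategory
$\thick{R}=\gen{S}$.  We may therefore apply
Proposition~\ref{propformal} with $F=\Phi$ and $Z=R$.  In view of
\eqref{eqvalues}, it gives equivalences
\begin{equation}\label{eqequiv}
\Phi\colon\thick{R}^{\op}\simeq\aD^{c}_{DX}
\qquad\text{and}\qquad
\Phi\colon(\aD^{c}_{R})^{\op}\simeq\thick{DX}.
\end{equation}
The first induces an equivalence $G(X)\to K(DX)$ of $E_{\infty}$ ring
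spectra, and the second induces an equivalence $A(X)\to K(\thick{DX})$
of $G(X)$-modules.  Because $M\to\Psi\Phi M$ is an equivalence for
compact $M$, the inverses of the functors \eqref{eqequiv} are
restrictions of $\Psi$.  So the inverse equivalence of $G(X)$-modules
$K(\thick{DX})\to A(X)$ is induced by $\Ext_{DX}(-,S)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Covariant equivalences and the homotopy involutions}
\label{secinv}

We finish with the comparison of \cite[\S5]{BM}, which, here as there,
is a formal consequence of adjunctions.  Identify left and right
$R$-modules by reversing loops, and put $M^{\vee}=\Ext_{R}(M,R)$.  The
functors $D$ and $(-)^{\vee}$ fix $S$ and $R$ respectively, and their
biduality maps are equivalences on these objects.  They therefore
restrict to self-inverse contravariant equivalences of $\thick{R}$ and
of $\aD^{c}_{R}$.  The induced self-maps of $G(X)$ and $A(X)$ are the
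standard homotopy involutions.

The bimodule $S$ gives two covariant functors from $\aD_{R}$ to
$\aD_{DX}$,
\[
\Gamma=\Ext_{R}(S,-)
\qquad\text{and}\qquad
T=(-)\sma_{R}S.
\]
Both $\Gamma$ and $\lim\circ\,e^{*}$ are right adjoint to
$(-)\sma_{DX}S$, so Construction~\ref{consphi} says that
$\Phi\simeq\Gamma\circ D$.  There is also a natural map of
$DX$-modules
\[
T(M^{\vee})=\Ext_{R}(M,R)\sma_{R}S\longrightarrow\Ext_{R}(M,S)=\Phi M.
\]
It is an equivalence for $M=R$, and hence for all compact $M$.  These
two factorizations of $\Phi$, together with \eqref{eqequiv}, prove the
following.

\begin{prop}
The functors $\Gamma\colon\thick{R}\to\aD^{c}_{DX}$ and
$T\colon\aD^{c}_{R}\to\thick{DX}$ are equivalences.  On these
categories $\Psi\circ\Gamma\simeq D$ and
$\Psi\circ T\simeq(-)^{\vee}$.  Consequently the composites
\[
G(X)\xrightarrow{\ \Gamma\ }K(DX)\xrightarrow{\ \Psi\ }G(X)
\qquad\text{and}\qquad
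A(X)\xrightarrow{\ T\ }K(\thick{DX})\xrightarrow{\ \Psi\ }A(X)
\]
are the standard homotopy involutions.
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
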